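\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ff}{\mathbf f}
\newcommand{\FF}{\mathbf F}
\newcommand{\MM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Gradient estimates for quasilinear parabolic equations\\ whose growth exponent is merely measurable in time}
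\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global Calder\'on--Zygmund estimates for parabolic equations of $p(x,t)$-Laplacian type on Reifenberg flat domains, with no regularity of the exponent in time and no restriction on the size of its jumps. The estimates have the form $|\ff|^{p+s}\in L^1\Rightarrow|\nabla u|^{p+s}\in L^1$. The only condition in time falls on the gain $s(x,t)\ge0$, and it is one-sided: $s$ may decrease arbitrarily, but may increase only at the log-H\"older rate. For monotone gains $s(t)$ this condition is also necessary on compact time intervals. The estimates, and a higher integrability theorem that needs no smallness assumption, are proved for generalized Orlicz growth. They therefore also cover double phase equations whose coefficient is only measurable in time.
\end{abstract}

\tableofcontents

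\section{Introduction}

Calder\'on--Zygmund theory asks how much of the integrability of the datum is inherited by the gradient of the solution. For parabolic equations of $p$-Laplacian type with constant $p>\frac{2n}{n+2}$, Kinnunen and Lewis \cite{KL} obtained a small gain of integrability, and Acerbi and Mingione \cite{AM} proved
\[
|\ff|^p\in L^q_{loc}\Longrightarrow|\nabla u|^p\in L^q_{loc}\qquad\text{for every }q\ge1 .
\]
A global version on Reifenberg flat domains is in \cite{BOR}. There, as in the linear theory \cite{Kr}, the coefficients have small mean oscillation in $x$ and are only measurable in $t$.

Our model problem has a variable exponent:
\begin{equation}\label{model}
\left\{\begin{array}{rcll}
u_t-\dv\big(|\nabla u|^{p(x,t)-2}\nabla u\big)&=&-\dv\big(|\ff|^{p(x,t)-2}\ff\big)&\text{in }\Om_T=\Om\times(0,T),\\
u&=&0&\text{on }\partial_p\Om_T .
\end{array}\right.
\end{equation}
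Higher integrability for such equations was proved in \cite{AZ,BD}, and interior Calder\'on--Zygmund estimates in \cite{BB}. Byun and Ok \cite{BO} established
\begin{equation}\label{mult}
|\ff|^{p(\cdot)}\in L^{q(\cdot)}(\Om_T)\Longrightarrow|\nabla u|^{p(\cdot)}\in L^{q(\cdot)}(\Om_T)
\end{equation}
for $\inf q>1$. Adimurthi, Byun and Park \cite{ABP} reached the end point $\inf q=1$ by means of a parabolic Lipschitz truncation. Parallel theories have been developed for double phase growth \cite{KKM,KS,Kim,ArS} and for generalized Orlicz growth \cite{HO}.

The variable exponent results above all require $p$ to be log-H\"older continuous in $t$ as well as in $x$. This excludes an exponent that is switched from one value to another, as happens in an electrorheological fluid when the field is turned on. Bul\'{\i}\v cek, Gwiazda and Skrzeczkowski \cite{BGS} discovered that existence and uniqueness need no regularity in time. To our knowledge, gradient regularity for such exponents has been available only through the theory of $(p,q)$-growth, as in \cite{BDM}, where $\sup p-\inf p$ has to be small.

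We show that \emph{no regularity of $p$ in time is needed for the Calder\'on--Zygmund theory}, provided the gain of integrability is measured additively:
\begin{equation}\label{add}
|\ff|^{p(\cdot)+s}\in L^1(\Om_T)\Longrightarrow|\nabla u|^{p(\cdot)+s}\in L^1(\Om_T)\qquad\text{for every }s\ge0 .
\end{equation}
A heuristic computation explains this scale. A bump of radius $r$ and slope $\la$ survives for a time interval $I$ with $\int_I\la^{p}\,dt\approx\la^2r^2$. It therefore contributes $\la^{2+s}r^{n+2}$ to $\iint|\nabla u|^{p+s}$, whatever $p$ does during $I$.

The gain may also vary. We prove \eqref{add} for every bounded $s(x,t)\ge0$ such that
\begin{equation}\label{onesided}
s(y,t_2)-s(x,t_1)\le\frac{L_s}{\log\big(e+\frac1{|x-y|+t_2-t_1}\big)}\qquad\text{whenever }t_1\le t_2 .
\end{equation}
There is no absolute value on the left. The choice $s=p(q-1)$ gives back \eqref{mult}, including the end point. Conversely, we show that \eqref{onesided} is necessary for monotone $s=s(t)$. For instance, let $p=p(t)$ and let $q>1$ be constant. Then the estimate behind \eqref{mult} holds for every nonincreasing $p$, and fails for a step function with one upward jump.

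The proof has three main ingredients.
\begin{itemize}
\item At the gradient level $\la$ we measure time by the clock $\la^{p(x_0,t)-2}\,dt$. This extends the intrinsic scaling of DiBenedetto \cite{DiB}. The exponent is never frozen in time.
\item The usual chain of comparison problems is replaced by one penalized problem. It freezes the $x$-dependence, removes the datum and flattens the boundary in a single step, and it does not use higher integrability.
\item The stopping-time argument of \cite{KL,AM} is run with an arbitrary final time, which accounts for the one-sided condition. The end point is reached by discarding the levels at which $\la^{s}$ is bounded, so no Lipschitz truncation is needed.
\end{itemize}
We work throughout in the range $\inf p>\frac{2n}{n+2}$. We do not treat the local estimates slightly below the natural exponent that are also contained in \cite{ABP}.

Section \ref{s2} lists the assumptions, which are formulated for a general growth function. Section \ref{s3} concerns weak solutions, and Section \ref{s4} states the results. Section \ref{s5} contains three auxiliary lemmas. The comparison function is built in Section \ref{s6} and compared with the solution in Section \ref{s7}. The covering argument occupies Section \ref{s8}, and the theorems are proved in Section \ref{s9}. Appendix \ref{sA} proves the Lipschitz bound for equations that do not depend on $x$.

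\section{Regularity assumptions and notation}\label{s2}

Let $n\ge2$, let $\Om\subset\RR^n$ be bounded and open, and write $z=(x,t)$. We study
\begin{equation}\label{pde}
u_t-\dv\A(z,\nabla u)=-\dv\FF\ \text{ in }\Om_T,\qquad u=0\ \text{ on }\partial_p\Om_T,\qquad\FF:=\vp(z,|\ff|)\frac{\ff}{|\ff|^2}.
\end{equation}
Problem \eqref{model} corresponds to $\vp(z,\ell)=\ell^{p(z)}$.

\subsection{Scales needed}
Fix $\frac{2n}{n+2}<p_1\le p_2<\infty$, $L\ge1$, $K>0$ and $\ell_0\ge1$. With a gradient level $\ell$ we associate a length and a duration,
\begin{equation}\label{scales}
\varrho(\ell):=(K/\ell)^{\frac2{n+2}},\qquad\vartheta(\ell):=\ell^{2-p_1}\varrho(\ell)^2=K^{\frac4{n+2}}\ell^{\frac{2n}{n+2}-p_1}.
\end{equation}
Both decrease to zero as $\ell\to\infty$.

\subsection{Structure of the growth function}
The function $\vp:\RR^n\times(0,T)\times[0,\infty)\to[0,\infty)$ is Borel, vanishes at $\ell=0$, and satisfies
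\begin{gather}
L^{-1}\le\vp(z,1)\le L,\qquad\frac{\vp(z,\ell)}{\ell^{p_1}}\text{ is nondecreasing},\qquad\frac{\vp(z,\ell)}{\ell^{p_2}}\text{ is nonincreasing in }\ell,\label{G1}\\
\vp(x,t,\ell)\le L\vp(y,t,\ell)\qquad\text{if }\ell\ge\ell_0\text{ and }|x-y|\le\varrho(\ell).\label{G2}
\end{gather}
Condition \eqref{G2} is of the type called (A1) in \cite{HH}. \emph{It never compares different times.}

We often omit the argument $z$, and we put $g(z,\ell):=\vp(z,\ell)/\ell$. By \eqref{G1}, $g$ is continuous and increasing in $\ell$. Distinguishing cases according to the size of $Y/X$ gives Young's inequalities
\begin{equation}\label{young}
g(X)Y\le\theta\vp(X)+C_\theta\vp(Y),\qquad g(X)Y\le C_\theta\vp(X)+\theta\vp(Y)\qquad(X,Y\ge0,\ \theta>0).
\end{equation}
They also hold for $\Phi(z,\ell):=\vp(z,\ell)+\ell^2$, with $\Phi/\ell$ in place of $g$.

\subsection{Structure of the gain}
\begin{definition}
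Let $\dot\psi\ge0$ be a Borel function on $\Om_T\times[1,\infty)$, locally integrable in the last variable, and put
\[
\psi(z,\ell):=1+\int_1^{\max\{\ell,1\}}\dot\psi(z,\la)\,\frac{d\la}\la .
\]
We call $\psi$ a \emph{$\sigma$-admissible gain} if $\dot\psi\le\sigma\psi$ and if, for $\ell\ge\ell_0$,
\begin{equation}\label{causal}
\dot\psi(y,t_2,\ell)\le L\dot\psi(x,t_1,\ell)\quad\text{whenever}\quad\psi(y,t_2,\ell)\ge L,\quad|x-y|\le\varrho(\ell),\quad0\le t_2-t_1\le\vartheta(\ell).
\end{equation}
\end{definition}
The main example is $\psi=\max\{\ell,1\}^{s(z)}$ with $s$ as in \eqref{onesided}. Every $\sigma$-admissible gain satisfies
\begin{equation}\label{doubling}
\psi(z,N\ell)\le N^\sigma\psi(z,\ell)\qquad\text{for }N\ge1,\ \ell\ge0 .
\end{equation}

\subsection{Structure of the domain}
We always assume
\begin{equation}\label{density}
|B_r(y)\setminus\Om|\ge L^{-1}|B_r|\qquad\text{for }y\in\partial\Om,\ r\le\varrho(\ell_0).
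\end{equation}
The domain is \emph{$(\gamma,S_0)$-Reifenberg flat} if for all $y\in\partial\Om$ and $r\le S_0$ there is a unit vector $e$ with
\[
B_r(y)\cap\{(x-y)\cdot e>\gamma r\}\subset B_r(y)\cap\Om\subset\{(x-y)\cdot e>-\gamma r\}.
\]
For $\gamma\le1/8$ and $S_0\ge\varrho(\ell_0)$, this implies \eqref{density} with a dimensional constant.

\subsection{Structure of the nonlinearity}
The field $\A:\RR^n\times(0,T)\times\RR^n\to\RR^n$ is Borel, continuous in the last variable, and satisfies
\begin{equation}\label{A1}
|\A(z,\xi)|\le L\big(g(z,|\xi|)+1\big),\qquad\A(z,\xi)\cdot\xi\ge L^{-1}\vp(z,|\xi|)-L .
\end{equation}
We call $\A$ \emph{elliptic} if, in addition, $\A(z,\cdot)$ is monotone, is of class $C^1$ in $\{|\xi|>1\}$, and satisfies there
\begin{equation}\label{A2}
|D_\xi\A(z,\xi)|\le L\frac{\vp(z,|\xi|)}{|\xi|^2},\qquad D_\xi\A(z,\xi)\eta\cdot\eta\ge L^{-1}\frac{\vp(z,|\xi|)}{|\xi|^2}|\eta|^2 .
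\end{equation}

\subsection{Smallness assumption}
\begin{definition}
The pair $(\A,\Om)$ is \emph{$\gamma$-vanishing} if $\Om$ is $(\gamma,\varrho(\ell_0))$-Reifenberg flat and if, for every $\ell\ge\ell_0$, every ball $B=B_r(y)$ with $r\le\varrho(\ell)$ and almost every $t$,
\begin{equation}\label{A3}
\fint_B\sup_{|\xi|\le\ell}\big|\A(x,t,\xi)-\langle\A(\cdot,t,\xi)\rangle_B\big|\,dx\le\gamma\,g(y,t,\ell).
\end{equation}
\end{definition}

\subsection{Notation}
\begin{itemize}
\item Conditions \eqref{G1}, \eqref{G2}, \eqref{density} and \eqref{A1} are standing assumptions. The \emph{data} are $n,p_1,p_2,L$. The constants $C,c>0$ depend only on the data, unless another dependence is indicated. In particular they do not depend on $K$ or $\ell_0$.
\item $\langle w\rangle_B$ is the mean of $w$ over $B$, and $w_h(x,t):=\langle w(\cdot,t)\rangle_{B_h(x)}$. We write $Q_R:=B_R(0)\times(-R^2,0)$.
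\item We extend $u$ and $\ff$ by zero outside $\Om\times[0,T]$. For $t\notin(0,T)$ we put $\vp=\ell^{p_1}$ and $\A=|\xi|^{p_1-2}\xi$. After enlarging $L$, all assumptions are preserved, and the equation holds in $\Om\times(-\infty,T)$.
\end{itemize}

\subsection{Intrinsic cylinders}\label{ss:cyl}
Given $z_0=(x_0,t_0)$, $r>0$ and $\la\ge1$, introduce the variables
\begin{equation}\label{clock}
y=\frac{x-x_0}r,\qquad\tau=\frac1{\la^2r^2}\int_{t_0}^t\vp(x_0,t',\la)\,dt' .
\end{equation}
This change of variables is bi-Lipschitz. The intrinsic cylinder is $U_r^\la(z_0):=\{|y|<1,\ |\tau|<1\}$. On it we have
\begin{equation}\label{duration}
|t-t_0|\le L\la^{2-p_1}r^2 .
\end{equation}
For any constant $c_0$, the rescaled quantities
\begin{equation}\label{rescale}
\tilde u=\frac{u-c_0}{\la r},\quad\tilde\ff=\frac\ff\la,\quad\tilde\vp(y,\tau,\ell)=\frac{\vp(x,t,\la\ell)}{\vp(x_0,t,\la)},\quad\tilde\A(y,\tau,\xi)=\frac{\A(x,t,\la\xi)}{g(x_0,t,\la)}
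\end{equation}
again satisfy the differential equation in \eqref{pde}. The monotonicity properties in \eqref{G1} are unchanged. Moreover
\begin{equation}\label{jacobian}
\tilde\vp(|\nabla\tilde u|)\,dy\,d\tau=\la^{-2}r^{-n-2}\vp(|\nabla u|)\,dx\,dt,
\end{equation}
and likewise for $\ff$.

\section{Weak solution}\label{s3}

We always assume
\[
\MM:=1+\iint_{\Om_T}\big(\vp(z,|\ff|)+1\big)\,dz<\infty .
\]

\begin{definition}
A \emph{weak solution} of \eqref{pde} is a function $u\in C([0,T];L^2(\Om))\cap L^1(0,T;W^{1,1}_0(\Om))$ with $u(\cdot,0)=0$ and $\vp(\cdot,|\nabla u|)\in L^1(\Om_T)$ that satisfies the equation in distributions.
\end{definition}

\begin{proposition}\label{exist}
Every weak solution satisfies
\begin{equation}\label{energy}
\sup_t\|u(\cdot,t)\|_{L^2(\Om)}^2+\iint_{\Om_T}\vp(|\nabla u|)\,dz\le C\MM .
\end{equation}
If $\A(z,\cdot)$ is monotone, there is exactly one weak solution.
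\end{proposition}

This is a variant of the result of \cite{BGS}. Since our domains need not be Lipschitz, we include a proof in Section \ref{s5}.

\section{Main results}\label{s4}

The first theorem is a higher integrability result. It needs neither ellipticity nor smallness.

\begin{theorem}\label{T1}
There are $\sigma_0>0$ and $C_*\ge1$, depending only on the data, with the following property. If $u$ is a weak solution and $\psi$ is a $\sigma$-admissible gain with $\sigma\le\sigma_0$, then
\begin{equation}\label{impl}
\vp(\cdot,|\ff|)\,\psi(\cdot,|\ff|)\in L^1(\Om_T)\Longrightarrow\vp(\cdot,|\nabla u|)\,\psi(\cdot,|\nabla u|)\in L^1(\Om_T).
\end{equation}
If moreover $K^2\ge C_*\MM$, then
\begin{equation}\label{est}
\iint_{\Om_T}\vp(|\nabla u|)\psi(|\nabla u|)\,dz\le C_*\Big(\iint_{\Om_T}\vp(|\ff|)\psi(|\ff|)\,dz+\ell_0^\sigma\MM\Big).
\end{equation}
\end{theorem}

Under the smallness assumption, gains of every order are allowed. This is the main theorem.

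\begin{theorem}\label{T2}
For every $\sigma\ge0$ there are $\gamma>0$ and $C_*\ge1$, depending only on the data and $\sigma$, with the following property. If $\A$ is elliptic and $(\A,\Om)$ is $\gamma$-vanishing, then the weak solution satisfies \eqref{impl} for every $\sigma$-admissible gain. It satisfies \eqref{est} if $K^2\ge C_*\MM$.
\end{theorem}

We now specialize to the structure considered in \cite{BO,ABP}. Let $p$ be a Borel function with $\frac{2n}{n+2}<p^-\le p(x,t)\le p^+<\infty$. Let $\mu\in[0,1]$ and $[\xi]:=(\mu^2+|\xi|^2)^{1/2}$. Suppose that $\A(z,\cdot)$ is continuous, is $C^1$ away from the origin, and satisfies
\begin{equation}\label{pxstruct}
|\A(z,\xi)|+[\xi]\,|D_\xi\A(z,\xi)|\le\Lambda_1[\xi]^{p(z)-1},\qquad D_\xi\A(z,\xi)\eta\cdot\eta\ge\Lambda_0[\xi]^{p(z)-2}|\eta|^2 .
\end{equation}
Put $\A^\circ(z,\xi):=[\xi]^{1-p(z)}\A(z,\xi)$ and $\vp(z,\ell)=\ell^{p(z)}$.

\begin{theorem}\label{T3}
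Let $s:\Om_T\to[0,s^+]$ be a Borel function satisfying \eqref{onesided}. There is $\gamma>0$, depending only on $n,p^\pm,\Lambda_0,\Lambda_1,s^+,L_s$, with the following property. Suppose that, for some $S_0\in(0,1)$,
\begin{itemize}
\item[(i)] $|p(x,t)-p(y,t)|\log\frac1{|x-y|}\le\gamma$ for all $t$, whenever $0<|x-y|\le S_0$;
\item[(ii)] $\fint_B\sup_{\xi\ne0}|\A^\circ(x,t,\xi)-\langle\A^\circ(\cdot,t,\xi)\rangle_B|\,dx\le\gamma$ for every ball $B$ of radius at most $S_0$ and almost every $t$;
\item[(iii)] $\Om$ is $(\gamma,S_0)$-Reifenberg flat.
\end{itemize}
Then the weak solution of \eqref{pde} satisfies
\begin{equation}\label{pxest}
\iint_{\Om_T}|\nabla u|^{p(z)+s(z)}\,dz\le C\iint_{\Om_T}|\ff|^{p(z)+s(z)}\,dz+C\,\MM^{1+ds^+}.
\end{equation}
Here $d=\max\{1,\frac4{(n+2)p^--2n}\}$, and $C$ depends only on $S_0$ and on the same quantities as $\gamma$.
\end{theorem}

\begin{remark}
Constant gains satisfy \eqref{onesided}, so \eqref{add} holds with no condition in time. In particular, if $\ff$ is bounded, then $\nabla u$ belongs to $L^m(\Om_T)$ for every $m<\infty$. If $p$ and $q\ge1$ are bounded and log-H\"older continuous in $(x,t)$, then $s=p(q-1)$ satisfies \eqref{onesided}. This gives the global implications of \cite{BO,ABP}, with a bound that is linear in the highest integral of $\ff$.
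\end{remark}

The next theorem shows that \eqref{onesided} is sharp.

\begin{theorem}\label{T4}
Consider \eqref{model} in a ball $\Om$, with a Borel exponent $p=p(t)\in[p^-,p^+]$, $p^->\frac{2n}{n+2}$. Let $s=s(t)\in[0,s^+]$ be Borel, and monotone on an open interval $I\subset(0,T)$. Suppose that
\[
\sup\Big\{\iint_{\Om_T}|\nabla u|^{p+s}\,dz\ :\ \iint_{\Om_T}|\ff|^{p+s}\,dz\le1\Big\}<\infty .
\]
Then $s$ satisfies \eqref{onesided}, with some constant, on each compact subinterval of $I$.
\end{theorem}

Finally we record the double phase case. The gap condition is that of \cite{KKM,Kim}, where $a$ is also H\"older continuous in time.

\begin{corollary}\label{DP}
Let $\alpha\in(0,1]$ and $\frac{2n}{n+2}<p<q\le p+\frac{2\alpha}{n+2}$. Let $a\ge0$ be bounded, Borel, and $\alpha$-H\"older continuous in $x$, uniformly in $t$. Put
\[
\vp=\ell^p+a(z)\ell^q,\qquad\A=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi .
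\]
For each constant $s\ge0$ there is $\gamma>0$ such that, on every $(\gamma,S_0)$-Reifenberg flat domain,
\[
\vp(\cdot,|\ff|)|\ff|^s\in L^1(\Om_T)\Longrightarrow\vp(\cd,|\nabla u|)|\nabla u|^s\in L^1(\Om_T).
\]
Suppose in addition that $a(x,t_2)-a(x,t_1)\le L_a(t_2-t_1)^\beta$ for $t_1\le t_2$, where $q-p\le\beta(p-\frac{2n}{n+2})$. Then also $\vp(\cdot,|\ff|)\in L^{1+s}(\Om_T)$ implies $\vp(\cdot,|\nabla u|)\in L^{1+s}(\Om_T)$.
\end{corollary}

\section{Some useful inequalities}\label{s5}

The first lemma is a form of Diening's substitute for Jensen's inequality \cite{Die}.

\begin{lemma}\label{jensen}
Let $X\ge0$ be integrable on $B_r(x)$, let $N\ge1$, and let $0\le\ell\le N\min\{\langle X\rangle_{B_r(x)},Kr^{-\frac{n+2}2}\}$. Then, for every $t$,
\[
\vp(x,t,\ell)\le CN^{p_2}\Big(\fint_{B_r(x)}\vp(y,t,X(y))\,dy+\vp(x,t,\ell_0)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{G1} we may assume $N=1$ and $\ell\ge\ell_0$. Then $r\le\varrho(\ell)$. Where $X(y)>\ell/2$, conditions \eqref{G1} and \eqref{G2} give
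\[
\vp(y,t,X)\ge Xg(y,t,\ell/2)\ge cXg(x,t,\ell).
\]
It remains to note that the mean of $X\one_{\{X>\ell/2\}}$ is at least $\ell/2$.
\end{proof}

\begin{lemma}\label{poincare}
Let $w\in W^{1,1}(B_h(x))$ with $\|w\|_{L^2(B_h(x))}\le NK$, and let $x$ be a Lebesgue point of $w$. Then, for every $t$,
\[
\vp\Big(x,t,\frac{|w(x)-w_h(x)|}h\Big)\le C_N\Big(\sum_{j\ge0}2^{-j/2}\fint_{B_{2^{-j}h}(x)}\vp(y,t,|\nabla w|)\,dy+\vp(x,t,\ell_0)\Big).
\]
\end{lemma}

\begin{proof}
Put $h_j=2^{-j}h$ and $a_j=|w_{h_{j+1}}(x)-w_{h_j}(x)|/h_j$. The inequalities of Poincar\'e and H\"older give
\[
a_j\le C\min\big\{\langle|\nabla w|\rangle_{B_{h_j}(x)},\,NKh_j^{-\frac{n+2}2}\big\}.
\]
Moreover $|w(x)-w_h(x)|/h\le\sum_j2^{-j}a_j\le4\sup_j2^{-j/2}a_j$. Since $\vp(2^{-j/2}a_j)\le2^{-j/2}\vp(a_j)$, the claim follows from Lemma \ref{jensen}.
\end{proof}

Averaging in time is not available to us. As in \cite{BGS}, we obtain the energy identity by mollifying in space only.

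\begin{lemma}\label{identity}
Let $U\subset\RR^n$ be bounded and open, and let $I=[t_1,t_2]$. Let $w\in L^1(I;W^{1,1}(U))$ be weakly continuous from $I$ to $L^2(U)$, with $w=0$ in $(U\setminus\Om)\times I$. Suppose that
\[
w_t=\dv G+b\qquad\text{in }(U\cap\Om)\times(t_1,t_2),
\]
where $b$ is bounded, $|G|\le Cg(\cdot,X)$, and $\vp(\cdot,X)+\vp(\cdot,|\nabla w|)\in L^1(U\times I)$. If $\eta$ is Lipschitz and vanishes for $x$ outside a compact subset of $U$, then
\[
\frac12\int_Uw^2\eta\,dx\,\Big|_{t_1}^{t_2}=\iint_{U\times I}\Big(\frac12w^2\eta_t-G\cdot\nabla(w\eta)+bw\eta\Big)dz .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $w$, $\eta$ and $K$. The function $w$ is bounded in $L^2(U)$, so its averages $w_h$ are bounded for each $h$. By Lemma \ref{poincare}, $\vp(\cdot,|w|)$ is integrable near the support of $\eta$.

Let $\rho_h$ be an even mollifier in $x$ supported in $B_h$, and put $w^h=\rho_h*w$. Let $\zeta_h$ be a cut-off that vanishes where $\dist(x,\Om^c)\le2h$, equals one where $\dist(x,\Om^c)\ge3h$, and satisfies $|\nabla\zeta_h|\le1/h$. On the support of $\zeta_h\eta$ the mollified equation holds pointwise, with a right-hand side in $L^1_tL^\infty_x$. Multiplying it by $\zeta_h\eta w^h$ gives
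\[
\frac12\int(w^h)^2\zeta_h\eta\,dx\,\Big|_{t_1}^{t_2}=\iint\Big(\frac12(w^h)^2\zeta_h\eta_t-G\cdot Y_h+(\rho_h*b)\zeta_h\eta w^h\Big)dz,
\]
where $Y_h:=\rho_h*\nabla(\zeta_h\eta w^h)$.

Where $\nabla\zeta_h\ne0$, condition \eqref{density} and Poincar\'e's inequality give $|w^h(x)|\le Ch\langle|\nabla w|\rangle_{B_{4h}(x)}$. Hence
\[
|Y_h(x,t)|\le C\min\big\{\langle|\nabla w|+|w|\rangle_{B_{5h}(x)},\,h^{-\frac{n+2}2}\big\}.
\]
By Lemma \ref{jensen}, $\vp(\cdot,|Y_h|)$ is dominated by spatial averages of one integrable function. So it is uniformly integrable, and by \eqref{young} so is $G\cdot Y_h$. Since $Y_h\to\nabla(w\eta)$ in measure on $(U\cap\Om)\times I$, Vitali's theorem applies to this term. The other terms converge because $w^h(\cdot,t)\to w(\cdot,t)$ in $L^2_{loc}(U)$ for every $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Apply Lemma \ref{identity} with $U\supset\overline\Om$ and $\eta=1$ on $\Om$. For $w=u$ this gives \eqref{energy}, by \eqref{A1} and \eqref{young}. For the difference of two solutions it gives uniqueness.

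For existence, note that $\vp$ is comparable with the convex function $\int_0^\ell g$. By \eqref{G1} it generates a reflexive space $L^\vp(\Om_T)$, see \cite{HH}. The map $\xi\mapsto\A(\cdot,\xi)$ is bounded, monotone and hemicontinuous from $L^\vp$ to its dual.

Take Galerkin approximations $u_j$ built on a countable subset of $C_c^\infty(\Om)$ that is dense in the $C^1$ norm. They satisfy \eqref{energy}. Along a subsequence, $\nabla u_j\rightharpoonup\nabla u$, $\A(\cdot,\nabla u_j)\rightharpoonup G$ and $u_j(T)\rightharpoonup u(T)$. The limit is weakly continuous in $L^2$, vanishes at $t=0$, and solves $u_t=\dv(G-\FF)$.

Lemma \ref{identity} shows that $t\mapsto\|u(t)\|_{L^2}$ is continuous, so $u\in C([0,T];L^2)$. Comparing the identity for $u$ with that for $u_j$ yields
\[
\limsup_j\iint\A(z,\nabla u_j)\cdot\nabla u_j\le\iint G\cdot\nabla u .
\]
Minty's argument now gives $G=\A(\cdot,\nabla u)$.
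\end{proof}

\section{Approximations}\label{s6}

In this section and the next we fix $\delta\in(0,1)$, $x_0\in\Om$, $t_0\le T$, $r>0$ and $\la$ such that
\begin{equation}\label{H1}
\la\ge\ell_0/\delta,\qquad20r\le\varrho(\la/\delta),\qquad\sup_t\|u(\cdot,t)\|_{L^2(B_{20r}(x_0))}\le K .
\end{equation}
We pass to the variables \eqref{clock} and \eqref{rescale}, drop the tildes, and write $(x,t)$ and $\Om$ again for the rescaled variables and domain. We assume
\begin{equation}\label{H2}
\iint_{Q_{20}}\big(\vp(|\nabla u|)+\delta^{-1}\vp(|\ff|)\big)\,dz\le20^{n+2}.
\end{equation}
By \eqref{G2}, \eqref{A1} and \eqref{H1}, for $x\in B_{20}$ we have
\begin{gather}
\vp(0,t,1)=1,\qquad L^{-1}\le\frac{\vp(x,t,\ell)}{\vp(0,t,\ell)}\le L\quad\text{for }\delta\le\ell\le1/\delta,\label{N1}\\
|\A(z,\xi)|\le Cg(z,|\xi|+\delta),\qquad\A(z,\xi)\cdot\xi\ge L^{-1}\vp(z,|\xi|)-C\delta .\label{N2}
\end{gather}
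Put $G:=\A(\cdot,\nabla u)-\FF$. Then $\|G\|_{L^1(Q_{20})}+\|\nabla u\|_{L^{p_1}(Q_{20})}\le C$.

The lemmas of Section \ref{s5} are always applied in the original variables, and their conclusions are then rescaled. The term $\vp(x,t,\ell_0)$ becomes $\vp(x,t,\ell_0/\la)\le L$.

It remains to choose the constant $c_0$ in \eqref{rescale}.
\begin{description}
\item[Interior case: $B_6\subset\Om$.] Fix $\rho\in C_c^\infty(B_1)$ with integral one, and put $m(t):=\int u(\cdot,t)\rho\,dx$. Choose $c_0$ so that $m(0)=0$.
\item[Boundary case: $B_6\not\subset\Om$.] Take $c_0=0$ and $m\equiv0$. Here $B_6$ contains a point of $\partial\Om$, so $|B_7\setminus\Om|\ge c$ by \eqref{density}.
\end{description}

\subsection{Approximation by bounded functions}

\begin{lemma}\label{bounded}
There is $\kappa=\kappa(\text{data})>0$ such that, for $0<h\le1$,
\begin{gather}
\iint_{Q_6}|u|\,dz\le C\iint_{Q_7}(|\nabla u|+|G|)\,dz,\qquad\iint_{Q_5}\Phi(|u|)\,dz\le C,\label{P1}\\
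\sup_{Q_4}|u_h|\le Ch^{-n/2},\qquad\iint_{Q_4}\Phi(|u-u_h|)\,dz\le Ch^\kappa .\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
The equation gives $|m(t)|\le C\iint_{Q_6}|G|\le C$ for $-36<t<0$. In both cases
\begin{equation}\label{poin7}
\int_{B_7}|u(\cdot,t)-m(t)|\,dx\le C\int_{B_7}|\nabla u(\cdot,t)|\,dx .
\end{equation}
This proves the first inequality in \eqref{P1}. By Lemma \ref{poincare}, \eqref{H1} and \eqref{H2},
\begin{equation}\label{uh}
\iint_{Q_6}\vp(|u-u_h|)\,dz\le h\iint_{Q_6}\vp(|u-u_h|/h)\,dz\le Ch .
\end{equation}

Let $x\in B_6$. By \eqref{poin7}, $|u_1(x,t)-m(t)|\le C\langle|\nabla u|\rangle_{B_{13}(x)}$. On the other hand, $\la r(u_1-m)$ is a weighted mean, or a difference of two weighted means, of the original solution over balls of radius $r$. So $\la|u_1-m|\le CKr^{-\frac{n+2}2}$ by \eqref{H1}. Lemma \ref{jensen} now gives $\iint_{Q_6}\vp(|u_1-m|)\le C$. Together with \eqref{uh} for $h=1$, this yields $\iint_{Q_6}\vp(|u|)\le C$.

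Take a cut-off $\eta\in C_c^\infty(B_6)$ with $0\le\eta\le1$ and $\eta=1$ on $B_5$. By Lemma \ref{identity} and \eqref{young}, the oscillation of $t\mapsto\int u^2\eta\,dx$ on $(-36,0)$ is at most $C$. At some time in this interval, $\|u(\cdot,t)\|_{W^{1,p_1}(B_6)}\le C$. Since $W^{1,p_1}\subset L^2$, we conclude that
\[
\sup_{-36<t<0}\int_{B_5}u^2\,dx\le C .
\]
This completes \eqref{P1} and gives the bound on $u_h$.

By the Gagliardo--Nirenberg inequality, $u$ is bounded in $L^{p_1(n+2)/n}(Q_5)$, and this exponent exceeds $2$. Interpolating with $\|u-u_h\|_{L^1(Q_4)}\le Ch$ gives $\iint_{Q_4}|u-u_h|^2\le Ch^\kappa$ for some $\kappa\in(0,1]$. With \eqref{uh}, this proves \eqref{P2}.
\end{proof}

The next lemma takes the place of a reverse H\"older inequality.

\begin{lemma}\label{reverse}
For every $\ve>0$, the following holds once $\delta$ is small in terms of $\ve$ and the data:
\[
\iint_{Q_{20}\cap\{\delta<|\nabla u|<1/\delta\}}\vp(|\nabla u|)\,dz\le\delta\quad\Longrightarrow\quad\iint_{Q_1}\vp(|\nabla u|)\,dz\le\ve .
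\]
\end{lemma}

\begin{proof}
Write $o(1)$ for quantities that tend to zero with $\delta$, at a rate depending only on the data. For $\theta\in(0,1)$ and $\ell\ge0$ we have $\ell+g(\ell)\le\theta+C_\theta\vp(\ell)$. For $\ell\ge1/\delta$ we have $\ell+g(\ell)\le C(\delta+\delta^{p_1-1})\vp(\ell)$. Hence the hypothesis, \eqref{H2} and \eqref{N2} give
\[
\iint_{Q_7}(|\nabla u|+|G|)\,dz=o(1).
\]
By \eqref{P1}, $\iint_{Q_6}|u|=o(1)$. By \eqref{P2}, $\Phi(|u_h|)\le C_h|u_h|$ in $Q_4$, and therefore $\iint_{Q_4}\Phi(|u|)\le Ch^\kappa+C_h\,o(1)$. As $h$ is arbitrary, $\iint_{Q_4}\Phi(|u|)=o(1)$.

Now use Lemma \ref{identity} with a cut-off that equals one on $Q_1$ and vanishes near $\partial_pQ_2$. With \eqref{N2}, it gives
\[
\iint_{Q_1}\vp(|\nabla u|)\,dz\le C\delta+C\iint_{Q_2}\big(u^2+|G||u|+|\FF||\nabla u|\big)\,dz .
\]
The right-hand side is $o(1)$ by \eqref{young} and \eqref{H2}.
\end{proof}

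\subsection{An operator independent of $x$}

Put $q_1=\min\{p_1,2\}$ and $q_2=\max\{p_2,2\}$.

\begin{definition}\label{refpair}
A pair $(\vp_0(t,\ell),\B(t,\xi))$, measurable in $t$, is a \emph{reference pair with constant $L_0$} if:
\begin{itemize}
\item $\vp_0(t,1)=1$, $\vp_0/\ell^{q_1}$ is nondecreasing and $\vp_0/\ell^{q_2}$ is nonincreasing in $\ell$;
\item $\B(t,\cdot)\in C^1(\RR^n;\RR^n)$, $\B(t,0)=0$, and \eqref{A2} holds for all $\xi\neq0$ with $(\B,\vp_0,L_0)$ in place of $(\A,\vp,L)$;
\item $\vp_0/\ell^2$ lies between two positive constants.
\end{itemize}
\end{definition}

The last two constants will never enter an estimate. Integration along rays gives $|\B|\le C\vp_0(|\xi|)/|\xi|$ and $\B\cdot\xi\ge c\vp_0(|\xi|)$, where $C$ and $c$ depend also on $L_0$. The following bound is proved in Appendix \ref{sA}.

\begin{proposition}\label{lip}
Let $(\vp_0,\B)$ be a reference pair, let $H$ be an open half-space or $\RR^n$, and let $1\le R\le3$. Let $v$ be a bounded weak solution, with $\nabla v\in L^2$, of
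\[
v_t-\dv\B(t,\nabla v)=b\quad\text{in }Q_{R+1}\cap\{x\in H\},\qquad v=0\quad\text{on }Q_{R+1}\cap\{x\in\partial H\}.
\]
If $|b|\le N$ and $\iint\vp_0(t,|\nabla v|)\,dz\le N$, then $|\nabla v|\le C(n,q_1,q_2,L_0,N)$ in $Q_R\cap\{x\in H\}$.
\end{proposition}

From here to the end of Section \ref{s7}, $\A$ is elliptic, and the original pair $(\A,\Om)$ is $\gamma$-vanishing with $\gamma\le\delta$.

\begin{lemma}\label{frozen}
Let $1\le k\le1/(4\delta)$. There is a reference pair, with $L_0$ depending only on the data, such that $\vp_0(t,\ell)=\vp(0,t,\ell)$ for $1/k\le\ell\le k$, and
\begin{equation}\label{close}
\fint_{B_4}\sup_{|\xi|\le k}|\A(x,t,\xi)-\B(t,\xi)|\,dx\le Ck^{1-p_1}+\delta k^{p_2}\qquad\text{for almost every }t .
\end{equation}
\end{lemma}

\begin{proof}
Put $\bar\A(t,\xi)=\langle\A(\cdot,t,\xi)\rangle_{B_4}$ and $a(t,\ell)=\vp(0,t,\ell)/\ell^2$. By \eqref{A2}, \eqref{N1} and \eqref{N2}, for $\delta<|\xi|\le1/\delta$ we have
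\[
|\bar\A|/|\xi|+|D_\xi\bar\A|\le Ca(t,|\xi|),\qquad D_\xi\bar\A\,\eta\cdot\eta\ge c\,a(t,|\xi|)|\eta|^2 .
\]
Let $\beta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\omega(\ell)=\beta(2k\ell)\big(1-\beta(\ell/2k)\big)$, and define
\begin{align*}
\B(t,\xi)&=\omega(|\xi|)\bar\A(t,\xi)+N\,a(t,k)\,\beta(|\xi|/k)\,\xi+N\,a(t,1/k)\frac{\xi}{\sqrt{1+k^2|\xi|^2}},\\
\vp_0(t,\ell)&=\ell^2\,a\big(t,\min\{\max\{\ell,1/k\},k\}\big).
\end{align*}

The last two terms of $\B$ have nonnegative symmetric derivatives, bounded by $CN\vp_0/|\xi|^2$. For the third term this uses that $\ell a(t,\ell)$ is nondecreasing. The sum of these two derivatives is at least $cN\vp_0/|\xi|^2$ where $|\xi|\le1/k$ or $|\xi|\ge2k$. In the remaining range $\omega=1$, and the lower bound comes from $D_\xi\bar\A$.

The term containing $\omega'$ is bounded by $C\vp_0/|\xi|^2$. It is supported where $\frac1{2k}\le|\xi|\le\frac1k$ or $2k\le|\xi|\le4k$. So it is absorbed if $N$ is large in terms of the data, and we obtain a reference pair.

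Finally, $|\B-\bar\A|\le Cg(0,t,1/k)\le Ck^{1-p_1}$ for $|\xi|\le k$. Inequality \eqref{close} follows from this and from \eqref{A3} at the level $k\la$.
\end{proof}

\subsection{The penalized problem}\label{ss:pen}

In the interior case let $H=\RR^n$. In the boundary case, apply Reifenberg flatness with radius $12$ at a point of $\partial\Om\cap B_6$. In both cases we obtain $H$ with
\begin{equation}\label{flat}
B_4\cap H\subset\Om,\qquad|(B_4\cap\Om)\setminus H|\le C\delta .
\end{equation}
Let $P\ge1$, $h\in(0,1]$ and $k$ be parameters. Put
\[
S:=Q_4\setminus Q_2,\qquad b(z,y):=\Phi(z,|y|)/y\quad(y\in\RR\setminus\{0\}),\qquad b(z,0):=0 .
\]
The function $b(z,\cdot)$ is continuous, odd and increasing. With $\B$ from Lemma \ref{frozen}, let $v$ solve
\begin{equation}\label{pen}
v_t-\dv\B(t,\nabla v)=P\,\one_S\,b(z,u_h-v)\quad\text{in }(B_4\cap H)\times(-16,0),
\end{equation}
with zero initial and lateral values. We extend $v$ by zero.

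To construct $v$, replace $b(z,\cdot)$ by a function that agrees with it for $|y|\le2\sup_{Q_4}|u_h|$ and is constant beyond. The theory of monotone operators gives a solution in $L^2(-16,0;W_0^{1,2})$. Testing with $(\pm v-\sup_{Q_4}|u_h|)_+$ shows that $|v|\le\sup_{Q_4}|u_h|$, so the modification is not active.

\begin{lemma}\label{vprop}
We have
\begin{equation}\label{vS}
\iint_S\Phi(|u-v|)\,dz\le C,
\end{equation}
with $C$ independent of $P,h,k$. There is $M\ge1$, depending only on the data, $P$ and $h$, such that $|v|+|\nabla v|\le M$ in $Q_3$. Moreover
\begin{equation}\label{veq}
v_t=\dv G_v+P\,\one_S\one_H\,b(z,u_h-v)\qquad\text{in all of }Q_3,
\end{equation}
where $|G_v|\le CM^{q_2}$, and $G_v=\B(t,\nabla v)$ for $x\in H$.
\end{lemma}

\begin{proof}
Test \eqref{pen} with $v$, and use the identity $b(u_h-v)v=b(u_h-v)u_h-\Phi(|u_h-v|)$. Young's inequality and Lemma \ref{bounded} give
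\[
c\iint\vp_0(|\nabla v|)\,dz+\frac P2\iint_S\Phi(|u_h-v|)\one_H\,dz\le CP\iint_{Q_4}\Phi(|u_h|)\,dz\le CP .
\]
Since $v=0$ outside $H$, this implies \eqref{vS}. The right-hand side of \eqref{pen} is bounded in terms of $P$ and $h$. Proposition \ref{lip} therefore gives the bound $M$.

In the boundary case, choose coordinates with $H=\{x_n>0\}$. For $\zeta\in C_c^\infty(Q_3)$, test \eqref{pen} with $\zeta\min\{x_n/\epsilon,1\}$ and let $\epsilon\to0$. Since $|\B(t,\nabla v)|\le CM^{q_2}$, we find that in $Q_3$
\[
v_t-\dv\big(\one_H\B(t,\nabla v)\big)-P\one_S\one_Hb(z,u_h-v)=\nu(x',t)\,\delta_{\{x_n=0\}},\qquad|\nu|\le CM^{q_2}.
\]
Extend $\nu$ by zero outside $Q_3\cap\{x_n=0\}$. The right-hand side is the divergence of $-\nu(x',t)e_n\one_{\{x_n<0\}}$. Adding this field to $\one_H\B(t,\nabla v)$ gives $G_v$.
\end{proof}

\section{The difference estimate}\label{s7}

\begin{theorem}\label{diff}
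There is $\Lambda\ge1$, depending only on the data, with the following property. For every $\ve\in(0,1)$, if $\delta$ is small in terms of $\ve$ and the data, then
\[
\iint_{Q_1\cap\{|\nabla u|>\Lambda\}}\vp(|\nabla u|)\,dz\le\ve .
\]
\end{theorem}

\begin{proof}
We will choose $\theta$, $P$, $h$, $k$, $\delta$ in this order, always with $M\le k\le1/(4\delta)$. Put
\[
w:=u-v,\qquad D:=\big(\A(z,\nabla u)-\A(z,\nabla v)\big)\cdot\nabla w\ge0 .
\]
By \eqref{N2} and \eqref{young},
\begin{equation}\label{coer}
\vp(|\nabla u|)\le C\big(D+\vp(|\nabla v|)+1\big),\qquad\vp(|\nabla v|)\le C\big(D+\vp(|\nabla u|)+1\big).
\end{equation}

Let $0\le\zeta\le1$ be a smooth cut-off that equals one on $Q_2$ and vanishes near $\partial_pQ_3$ and outside $Q_3$. Put $m:=p_2+1$. By \eqref{flat}, $w=0$ in $Q_3\cap\{x\notin\Om\}$. In view of \eqref{veq}, Lemma \ref{identity} applies to $w$ with $\eta=\zeta^m$. The derivatives of $\zeta$ vanish outside $S$. Dropping the nonnegative term at $t=0$, we get
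\begin{equation}\label{main}
\iint\zeta^mD\,dz+I_1\le CI_2+I_3,
\end{equation}
where
\begin{align*}
I_1&:=P\iint_S\zeta^m\,b(z,u_h-v)\,w\,dz,\\
I_2&:=\iint_S\zeta^{m-1}\big(w^2+g(|\nabla u|+|\nabla v|+1)|w|\big)\,dz,\\
I_3&:=\iint_{Q_3\cap\{x\in\Om\}}\Big(\big(|\FF|+|G_v-\A(z,\nabla v)|\big)|\nabla(\zeta^mw)|+P\,\one_{\{x\notin H\}}|b(z,u_h)||w|\Big)dz .
\end{align*}

\begin{description}
\item[Estimate for $I_1$:] Write $w=(u_h-v)+(u-u_h)$. By Young's inequality,
\[
b(u_h-v)w\ge\tfrac12\Phi(|u_h-v|)-C\Phi(|u-u_h|)\ge c\,\Phi(|w|)-C\Phi(|u-u_h|).
\]
So \eqref{P2} gives
\[
I_1\ge cP\iint_S\zeta^m\Phi(|w|)\,dz-CPh^\kappa .
\]

\item[Estimate for $I_2$:] Put $X=|\nabla u|+|\nabla v|+1$. Where $\zeta>0$, \eqref{young} and \eqref{G1} give
\[
\zeta^{m-1}g(X)|w|=\zeta^mg(X)\frac{|w|}\zeta\le\theta\zeta^m\vp(X)+C_\theta\,\zeta\,\vp(|w|).
\]
By \eqref{coer} and \eqref{H2}, $\iint\zeta^m\vp(X)\le C\iint\zeta^mD+C$. Also $(C_\theta+1)\zeta\le\theta+C'_\theta\zeta^m$ for a suitable $C_\theta'$. Using \eqref{vS}, we obtain
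\[
I_2\le C\theta\Big(\iint\zeta^mD\,dz+1\Big)+C'_\theta\iint_S\zeta^m\Phi(|w|)\,dz .
\]

\item[Estimate for $I_3$:] Let $C_{P,h}$ denote constants that depend on $P$ and $h$, but not on $k$ or $\delta$. By Lemmas \ref{bounded} and \ref{vprop},
\[
\iint_{Q_3}\vp(|w|+|\nabla w|)\,dz\le C_{P,h}.
\]
Hence the term containing $\FF$ tends to zero with $\delta$, by \eqref{young} and \eqref{H2}. The last term does too, by \eqref{flat}, \eqref{P2} and H\"older's inequality.

The field $G_v-\A(z,\nabla v)$ is bounded by $C_{P,h}$. Since $|\nabla v|\le k$, \eqref{close} and \eqref{flat} show that its $L^1$ norm over $Q_3\cap\{x\in\Om\}$ is at most $Ck^{1-p_1}+C\delta k^{p_2}+C_{P,h}\delta$. By H\"older's inequality with exponent $p_1$, we conclude that $I_3$ is as small as we like if first $k$ is large and then $\delta$ is small.
\end{description}

Let $\ve'\in(0,1)$. Choose $\theta$ so small that the terms containing $\theta$ contribute at most $\frac12\iint\zeta^mD+\ve'/8$ to \eqref{main}. Choose $P$ so large that $I_1$ absorbs the term containing $C'_\theta$. Choose $h$ so that $CPh^\kappa\le\ve'/8$. This fixes $M$. Finally choose $k$ and $\delta$ so that $I_3\le\ve'/8$. Then
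\begin{equation}\label{Dsmall}
\iint_{Q_2}D\,dz\le\ve' .
\end{equation}

By \eqref{Dsmall} and \eqref{coer}, $\iint_{Q_2}\vp(|\nabla v|)\le C$. Since $|\nabla v|\le k$, \eqref{N1} gives $\iint_{Q_2}\vp_0(|\nabla v|)\le C$. This constant no longer depends on $P$ or $h$. Moreover, the right-hand side of \eqref{pen} vanishes in $Q_2$. A second application of Proposition \ref{lip} therefore gives $|\nabla v|\le C$ in $Q_1$, with $C$ depending only on the data.

Now \eqref{coer} reads $\vp(|\nabla u|)\le CD+C$ in $Q_1$. If $\Lambda$ is large in terms of the data, it follows that $\vp(|\nabla u|)\le2CD$ on $Q_1\cap\{|\nabla u|>\Lambda\}$. The theorem follows from \eqref{Dsmall} with $\ve'=\ve/2C$.
\end{proof}

\section{Covering arguments}\label{s8}

We return to the original variables. Enlarge the constant $\Lambda$ of Theorem \ref{diff} so that $\Lambda\ge8L(|B_1|+|B_1|^{-1})$. We treat two situations together, each with its own $\delta$ and its own function $J$.
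\begin{description}
\item[Case I (no smallness).] Take $\delta$ from Lemma \ref{reverse} with $\ve=2^{-n-4}$. Put $J:=\delta^{-1}\one_{(\delta,1/\delta)}$.
\item[Case II (smallness).] Given $\ve\in(0,1)$, take $\delta$ from Theorem \ref{diff}. Assume that $\A$ is elliptic and that $(\A,\Om)$ is $\delta$-vanishing. Put $J:=\ve\,\one_{(1/\Lambda,\infty)}$.
\end{description}
In both cases we also require $\delta^{2/(n+2)}\le1/(2L)$. Constants denoted by $C$ do not depend on $\ve$ or $\delta$. Put
\begin{align*}
E&:=\vp(|\nabla u|)+\delta^{-1}\vp(|\ff|),\\
E_\la&:=J(|\nabla u|/\la)\,\vp(|\nabla u|)+\delta^{-1}\one_{\{|\ff|>\delta\la/\Lambda\}}\vp(|\ff|).
\end{align*}
Set $\chi:=5L$, $\Gamma:=1600\chi$ and $\rho_\la:=\varrho(\la/\delta)$. By \eqref{duration}, the cylinder $U^\la_{\rho_\la}(z)$ lies within $\varrho(\la)/2$ of $z$ in space and within $\vartheta(\la)/2$ of $z$ in time.

Fix $\la_0\ge\ell_0/\delta$ such that, for all $\la\ge\la_0$ and $z=(x,t)\in\Om_T$,
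\begin{equation}\label{start}
\iint_{U^\la_{\rho_\la}(z)}E\,dz<\Gamma^{-n-2}\delta^2K^2=\la^2(\rho_\la/\Gamma)^{n+2},\qquad\sup_{t'}\|u(\cdot,t')\|_{L^2(B_{\rho_\la}(x))}\le K .
\end{equation}
Such a $\la_0$ exists, because the cylinders shrink uniformly, $E$ is integrable, and $u\in C([0,T];L^2)$. By \eqref{energy},
\begin{equation}\label{quant}
\text{we may take }\la_0=\ell_0/\delta\ \text{ if }\ K^2\ge C\delta^{-3}\MM .
\end{equation}

\subsection{Stopping-time argument}

For a set $Z$, let $Z^*$ be the set of points that lie within $\varrho(\la)/2$ in space and $\vartheta(\la)/2$ in time of some point of $Z$.

\begin{proposition}\label{level}
Let $\la\ge\la_0$ and $T'\le T$, and let $Z\subset\Om\times(0,T')$ be a Borel set. Then
\[
\iint_{Z\cap\{|\nabla u|>\Lambda\la\}}\vp(|\nabla u|)\,dz\le C\iint_{Z^*\cap\{t<T'\}}E_\la\,dz .
\]
\end{proposition}

\begin{proof}
Write $U_r(z)=U_r^\la(z)$ and $U_r'(z)=U_r(z)\cap\{t<T'\}$. By \eqref{G2}, for $r\le\rho_\la$,
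\begin{equation}\label{mass}
2L^{-1}|B_1|\la^2r^{n+2}\le\iint_{U_r(z)}\vp(\cdot,\la)\le2L|B_1|\la^2r^{n+2}.
\end{equation}

\emph{Step 1: exit radii.} For fixed $\la$, the cylinders $U_r(z)$ are comparable with standard parabolic cylinders, so Lebesgue's differentiation theorem applies. Let $z\in Z\cap\{|\nabla u|>\Lambda\la\}$ be a Lebesgue point of $\vp(|\nabla u|)$ and of $\vp(\cdot,\la)$. Since $\vp(z,|\nabla u(z)|)\ge\Lambda\vp(z,\la)$, \eqref{mass} gives $\iint_{U_r'(z)}E>\la^2r^{n+2}$ for small $r$. By \eqref{start}, the opposite inequality holds for $\rho_\la/\Gamma\le r\le\rho_\la$. So there is $r_z<\rho_\la/\Gamma$ with
\begin{equation}\label{exit}
\iint_{U'_{r_z}(z)}E=\la^2r_z^{n+2},\qquad\iint_{U'_r(z)}E\le\la^2r^{n+2}\quad\text{for }r_z\le r\le\rho_\la .
\end{equation}

\emph{Step 2: Vitali selection.} Suppose that $U_r(z)$ meets $U_{r'}(z')$, with $r\le2r'$ and $3r'\le\rho_\la$. Then $B_r(x)\subset B_{5r'}(x')$. By \eqref{G2}, the clocks at $x$ and $x'$ differ by a factor of at most $L$. So every time $\tilde t$ occurring in $U_r(z)$ satisfies
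\[
\Big|\int_{t'}^{\tilde t}\vp(x',t'',\la)\,dt''\Big|\le(1+8L)\la^2r'^2 .
\]
Hence $U_r(z)\subset U_{\chi r'}(z')$. The usual selection argument, applied to the family $\{U_{40r_z}(z)\}$, gives points $z_i\in Z$ and radii $r_i=r_{z_i}$ with two properties:
\begin{itemize}
\item the sets $V_i:=U'_{40r_i}(z_i)$ are disjoint and lie in $Z^*\cap\{t<T'\}$;
\item the sets $W_i:=U'_{40\chi r_i}(z_i)$ cover almost all of $Z\cap\{|\nabla u|>\Lambda\la\}$.
\end{itemize}
It therefore suffices to prove
\begin{equation}\label{each}
\iint_{W_i\cap\{|\nabla u|>\Lambda\la\}}\vp(|\nabla u|)\,dz\le C\iint_{V_i}E_\la\,dz .
\end{equation}

\emph{Step 3: rescaling.} Let $r_i\le R\le40\chi r_i$, and let $t_0$ be the top time of $U'_R(z_i)$. Rescale around $(x_i,t_0)$ with level $\la$ and radius $r=2R$. Since $t_i\le t_0\le T'$, the image of $U'_R(z_i)$ lies in $Q_1$, and $Q_{20}$ lies in the image of $U'_{40R}(z_i)$. Also $40R\le\rho_\la$. So \eqref{H1} holds by \eqref{start}, and \eqref{H2} holds by \eqref{exit} and \eqref{jacobian}.

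We also note that, by \eqref{G1}, \eqref{mass} and the choice of $\Lambda$, each of the two integrals
\begin{equation}\label{low}
\iint_{U_{r_i}(z_i)\cap\{|\nabla u|\le\la/\Lambda\}}\vp(|\nabla u|),\qquad\delta^{-1}\iint_{U_{r_i}(z_i)\cap\{|\ff|\le\delta\la/\Lambda\}}\vp(|\ff|)
\end{equation}
is at most $\frac14\la^2r_i^{n+2}$.

\emph{Step 4: Case II.} Apply Theorem \ref{diff} with $R=40\chi r_i$. It bounds the left-hand side of \eqref{each} by $C\ve\la^2r_i^{n+2}$. By \eqref{exit} and \eqref{low}, $\ve\la^2r_i^{n+2}\le2\iint_{V_i}E_\la$.

\emph{Step 5: Case I.} By \eqref{exit}, the left-hand side of \eqref{each} is at most $C\la^2r_i^{n+2}$. One of the two terms of $E$ contributes at least half of the equality in \eqref{exit}. If it is the term containing $\ff$, then \eqref{low} gives $\la^2r_i^{n+2}\le4\iint_{V_i}E_\la$.

Otherwise rescale with $R=r_i$. The rescaled integral of $\vp(|\nabla u|)$ over $Q_1$ is at least $2^{-n-3}$, so the hypothesis of Lemma \ref{reverse} must fail. In the original variables this says
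\[
\delta\la^2(2r_i)^{n+2}<\iint_{V_i\cap\{\delta\la<|\nabla u|<\la/\delta\}}\vp(|\nabla u|)\,dz\le\delta\iint_{V_i}E_\la\,dz .\qedhere
\]
\end{proof}

\subsection{Level set estimates with a weight}

The freedom to choose the final time $T'$ is what allows one-sided weights.

\begin{proposition}\label{weighted}
Let $\psi$ be an admissible gain and let $\la\ge\la_0$. Then
\[
\iint_{\Om_T\cap\{|\nabla u|>\Lambda\la\}}\vp(|\nabla u|)\,\dot\psi(z,\la)\,\one_{\{\psi(z,\la)\ge L\}}\,dz\le C\iint_{\Om_T}E_\la\,\dot\psi(z,\la)\,dz .
\]
\end{proposition}

\begin{proof}
Put $\omega(z):=\dot\psi(z,\la)\one_{\{\psi(z,\la)\ge L\}}$. Tile $\RR^{n+1}$ by boxes $Y$, each the product of a cube of diameter $\varrho(\la)/2$ and an interval of length $\vartheta(\la)/2$. The sets $Y^*$ have overlap bounded in terms of $n$.

Fix $Y$ and $\alpha>0$ such that $Z:=Y\cap\Om_T\cap\{\omega>\alpha\}$ is nonempty. Let $T'$ be the supremum of the times occurring in $Z$. If $z\in Y^*\cap\Om_T$ and $t<T'$, then $Z$ contains a point later than $z$. That point is within $\varrho(\la)$ of $z$ in space and within $\vartheta(\la)$ in time. So $L\dot\psi(z,\la)>\alpha$ by \eqref{causal}. Since $E_\la$ vanishes outside $\Om_T$, Proposition \ref{level}, applied to $Z\cap\{t<T'\}$, gives
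\[
\iint_{Y\cap\Om_T\cap\{\omega>\alpha\}\cap\{|\nabla u|>\Lambda\la\}}\vp(|\nabla u|)\,dz\le C\iint_{Y^*\cap\Om_T\cap\{L\dot\psi(\cdot,\la)>\alpha\}}E_\la\,dz .
\]
Integrate over $\alpha>0$ and sum over the boxes.
\end{proof}

\section{Proof of the main results}\label{s9}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

For $N>\la_0$ put
\[
I_N:=\iint_{\Om_T}\vp(|\nabla u|)\,\psi\big(\min\{|\nabla u|,N\}\big)\,dz .
\]
This is finite, since $\psi(\cdot,N)\le N^\sigma$. By \eqref{doubling} and the definition of $\psi$,
\[
\psi\big(z,\min\{|\nabla u|,N\}\big)\le\Lambda^\sigma\Big(L+\la_0^\sigma+\int_{\la_0}^N\one_{\{|\nabla u|>\Lambda\la\}}\one_{\{\psi(z,\la)\ge L\}}\dot\psi(z,\la)\,\frac{d\la}\la\Big).
\]
Multiply by $\vp(|\nabla u|)$, integrate, and use \eqref{energy} and Proposition \ref{weighted}. This yields
\begin{equation}\label{IN}
I_N\le C\Lambda^\sigma\la_0^\sigma\MM+C\Lambda^\sigma\iint_{\Om_T}\int_{\la_0}^NE_\la\,\dot\psi(z,\la)\,\frac{d\la}\la\,dz .
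\end{equation}

By \eqref{doubling}, the part of the inner integral that contains $\ff$ is at most $\delta^{-1}(\Lambda/\delta)^\sigma\vp(|\ff|)\psi(|\ff|)$. For the other part we have
\[
\int_{\la_0}^NJ\Big(\frac{|\nabla u|}\la\Big)\dot\psi(z,\la)\,\frac{d\la}\la\le\psi\big(z,\min\{|\nabla u|,N\}\big)\times
\begin{cases}2\sigma\,\delta^{-1-\sigma}\log(1/\delta)&\text{in Case I},\\ \ve\Lambda^\sigma&\text{in Case II}.\end{cases}
\]
In Case I we used $\dot\psi\le\sigma\psi$.

In Case I, $\delta$ is already fixed, and we choose $\sigma_0$ small. In Case II, $\sigma$ is given, and we choose $\ve$ small; this determines $\delta$, and we set $\gamma:=\delta$. In either case the part containing $\nabla u$ contributes at most $I_N/2$ to \eqref{IN} and can be absorbed. Letting $N\to\infty$ gives
\[
\iint_{\Om_T}\vp(|\nabla u|)\psi(|\nabla u|)\,dz\le C_*\Big(\iint_{\Om_T}\vp(|\ff|)\psi(|\ff|)\,dz+\la_0^\sigma\MM\Big).
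\]
This proves \eqref{impl}. Estimate \eqref{est} follows from \eqref{quant}, after enlarging $C_*$. \qed

\subsection{Proof of Theorem \ref{T3}}

Take $p_1=p^-$, $p_2=p^+$, $\sigma=s^+$ and $\dot\psi=s(z)\ell^{s(z)}$, so that $\psi=\max\{\ell,1\}^{s(z)}$. Conditions \eqref{pxstruct} imply \eqref{A1} and ellipticity. We verify the remaining hypotheses for an arbitrary $K\ge1$, with a constant $L$ that does not depend on $K$.

Put $\kappa_0=\frac12(p^--\frac{2n}{n+2})$. By \eqref{scales}, there is $\ell_0=C(n,S_0)K^{2d}\ge e$ such that, for $\ell\ge\ell_0$,
\[
\varrho(\ell)\le\ell^{-\frac1{n+2}}\le S_0,\qquad\vartheta(\ell)\le\ell^{-\kappa_0}.
\]
Let $\ell\ge\ell_0$ and $|x-y|\le\varrho(\ell)$. By (i), $|p(x,t)-p(y,t)|\log\ell\le(n+2)\gamma$. This gives \eqref{G2}. By the mean value theorem it also gives
\[
\big|[\xi]^{p(x,t)-1}-[\xi]^{p(y,t)-1}\big|\le C\gamma\,\ell^{p(y,t)-1}\qquad\text{for }|\xi|\le\ell .
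\]
Now compare $\A(x,t,\xi)$ with the field $[\xi]^{p(y,t)-1}\langle\A^\circ(\cdot,t,\xi)\rangle_B$, which does not depend on $x$. With (ii), we obtain \eqref{A3} with $C\gamma$ in place of $\gamma$.

It remains to check \eqref{causal}. Let $s_1=s(x,t_1)$ and $s_2=s(y,t_2)$, for points as in that condition. By \eqref{onesided},
\[
s_2\log\ell\le s_1\log\ell+C_0,\qquad C_0=C_0(n,p^-,L_s).
\]
If $\ell^{s_2}\ge e^{2C_0}$, it follows that $s_2\le2s_1$. Hence $s_2\ell^{s_2}\le2e^{C_0}s_1\ell^{s_1}$, and \eqref{causal} holds once $L\ge2e^{2C_0}$. This is the only step in which the end point $\inf s=0$ requires attention.

So Theorem \ref{T2} applies if $\gamma$ is small. Choosing $K^2=C_*\MM$ turns \eqref{est} into \eqref{pxest}. \qed

\subsection{Proof of Theorem \ref{T4}}

We may assume that $\Om$ is centered at the origin. There is nothing to prove if $s$ is nonincreasing on $I$. So let $s$ be nondecreasing on $I$, and suppose that the conclusion fails. Then there is a sequence of pairs $t_1<t_2$ in a compact subinterval such that, with $s_j=s(t_j)$,
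\[
(s_2-s_1)\log\frac1{t_2-t_1}\to\infty .
\]
In particular $t_2-t_1\to0$. Define $\la$ and $r$ by
\[
t_2-t_1=\la^{-(p^++s^++1)},\qquad\la^{2+s_1}r^{n+2}=c_1,
\]
where $c_1\in(0,1]$ is a small constant. Then $\la\to\infty$, $r\to0$ and $\la^{s_2-s_1}\to\infty$.

Use the variables \eqref{clock} centered at $(0,t_1)$. By \eqref{duration}, the interval $\{|\tau|\le1\}$ has length at most $2\la^{\frac{2n}{n+2}-p^-}$, so it eventually lies in $I$. Since $\la^2r^2\ge c\la^{-s^+}$, we have $\tau(t_2)\le C/\la\to0$.

Fix a nonzero $\zeta\in C_c^\infty(B_1)$. For $t\le t_1$ put
\[
u=\la r\,(1+\tau)_+\,\partial_1\zeta(y),\qquad|\ff|^{p-2}\ff=|\nabla u|^{p-2}\nabla u-\la^{p-1}\one_{\{\tau>-1\}}\zeta(y)e_1,
\]
and put $\ff=0$ for $t>t_1$. Then $u$ solves \eqref{model} up to time $t_1$. By Proposition \ref{exist} it is the restriction of the weak solution on $\Om_T$, which we also call $u$. The datum satisfies $|\ff|\le C\la$ and is supported in $\{|y|<1,\ -1\le\tau\le0\}$. Therefore
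\[
\iint_{\Om_T}|\ff|^{p+s}\,dz\le C\la^{2+s_1}r^{n+2}\le1
\]
if $c_1$ is small.

Let $\tilde u=u/(\la r)$. The energy identity gives $\iint_{\{\tau>0\}}|\nabla\tilde u|^p\,dy\,d\tau\le C$. Put $m(\tau)=\int\tilde u\,\partial_1\zeta\,dy$, so that $m(0)=\int(\partial_1\zeta)^2>0$. For every $\theta>0$ the equation yields
\[
|m(\tau)-m(0)|\le C\int_0^\tau\!\!\int_{B_1}|\nabla\tilde u|^{p-1}\le C\theta+C_\theta\tau .
\]
So $m\ge m(0)/2$ on a fixed interval $[0,\tau_0]$, with $\tau_0\le1$. Since $m=-\int\zeta\,\partial_1\tilde u\,dy$, Jensen's inequality gives $\int_{B_1}|\nabla\tilde u|^{p+s}\,dy\ge c$ for almost all of these times. Integrating over $\tau(t_2)<\tau<\tau_0$, where $s\ge s_2$, we find
\[
\iint_{\Om_T}|\nabla u|^{p+s}\,dz\ge c\,\la^{2+s_2}r^{n+2}=c\,c_1\la^{s_2-s_1}\to\infty .
\]
This contradicts the hypothesis. \qed

\subsection{Proof of Corollary \ref{DP}}

Take $p_1=p$ and $p_2=q$. For $\ell\ge1$ and $|x-y|\le\varrho(\ell)$, the gap condition gives
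\[
|a(x,t)-a(y,t)|\,\ell^{q-p}\le[a]_\alpha K^{\frac{2\alpha}{n+2}} .
\]
So \eqref{G2} and \eqref{A3} hold if $K$ is small. Choose $\ell_0$ with $\varrho(\ell_0)\le S_0$. Then \eqref{impl} with $\psi=\max\{\ell,1\}^s$ gives the first claim.

Under the additional hypothesis, $\vartheta(\ell)^\beta\ell^{q-p}\le K^{4\beta/(n+2)}$. For small $K$ it follows that $\vp(y,t_2,\ell)\le2\vp(x,t_1,\ell)$ for points as in \eqref{causal}. Define $\psi=(\vp(z,\ell)/\vp(z,1))^s$ for $\ell\ge1$. Then $sp\,\psi\le\dot\psi\le sq\,\psi$, so $\psi$ is admissible with a constant $L$ independent of $K$. The second claim follows from \eqref{impl}. \qed

\appendix
\section{The Lipschitz bound}\label{sA}

We prove Proposition \ref{lip}. Here constants depend only on $n,q_1,q_2,L_0$, unless stated otherwise. We extend $v$ by zero outside $H$.

\subsection{A barrier}
Let $a=1/20$. Let $x_*\in H$ with $\dist(x_*,\partial H)<2a$. Let $B_a(y)$ be the ball in the complement of $H$ that touches $\partial H$ at the point nearest to $x_*$. On $(B_{3a}(y)\cap H)\times(t_*-a,t_*)$ consider
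\[
W(x,t)=\theta\big(e^{-\alpha a}-e^{-\alpha|x-y|}\big)+\omega\,\frac{t_*-t}a,\qquad\alpha:=L_0\Big(1+\frac{nL_0}a\Big).
\]
The radial second derivative of $W$ is $-\alpha|\nabla W|$, and the tangential ones are at most $|\nabla W|/a$. Therefore
\[
-\dv\B(t,\nabla W)\ge\frac{\vp_0(t,|\nabla W|)}{|\nabla W|}\ge c(\theta)>0,
\]
uniformly in $t$, and $c(\theta)\to\infty$ as $\theta\to\infty$. Suppose that $|v|\le\omega$ and $|b|\le\omega$ in this region, and that
\begin{equation}\label{barcond}
\omega(1+1/a)\le c(\theta),\qquad\omega\le\theta\big(e^{-\alpha a}-e^{-3\alpha a}\big).
\end{equation}
Then $W$ is a supersolution that lies above $v$ on the parabolic boundary. The same applies to $-v$, with the operator $-\B(t,-\xi)$. The comparison principle gives
\begin{equation}\label{barrier}
|v(x_*,t_*)|\le\theta\alpha\,\dist(x_*,\partial H).
\end{equation}

\subsection{Qualitative regularity}
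By the last property in Definition \ref{refpair}, $D_\xi\B$ is bounded and uniformly positive. Difference quotients show that each $v_i=\partial_iv$ is a local weak solution of
\begin{equation}\label{lin}
\partial_tv_i-\dv\big(D_\xi\B(t,\nabla v)\nabla v_i\big)=\partial_ib .
\end{equation}
By the linear theory \cite[Chapter III]{LSU}, $\nabla v$ is continuous in the interior. It is bounded at the top center of any interior cylinder of radius $d$ by a multiple of $d^{-1}\sup|v|+d\sup|b|$.

Since $v$ is bounded, \eqref{barcond} holds for large $\theta$. So \eqref{barrier} shows that $\nabla v$ is also bounded up to $\partial H$ in $Q_{R+1/2}$. This bound is only qualitative.

\subsection{Reduction of the gradient}

\begin{lemma}\label{drop}
There is $\ve_0>0$ with the following property. Let $v$ be as above in $Q_1$, and let $0\in H$. If $|\nabla v|\le2$ and $|b|\le\ve_0$ in $Q_1$, and $\iint_{Q_1}|\nabla v|\le\ve_0$, then $|\nabla v(0,0)|<1$.
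\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that there is $\ve_1>0$ such that the conclusion holds if $B_1\subset H$, $|\nabla v|\le2$, $|b|\le\ve_1$ and $\osc_{Q_1}v\le\ve_1$.

Testing with $v-v(0,0)$ times a cut-off gives $\iint_{Q_{1/2}}\vp_0(|\nabla v|)\le C\ve_1$. Put $c_n=1/(2\sqrt n)$. Where $|v_i|>c_n$ we have $c_n\le|\nabla v|\le2$. There the matrix in \eqref{lin} is bounded and elliptic, with controlled constants. So the truncations $(\pm v_i-\ell)_+$ with $\ell\ge c_n$ satisfy the energy inequalities of a uniformly parabolic equation. De Giorgi's local boundedness estimate \cite[Chapters II and III]{LSU} gives
\[
|v_i(0,0)|\le c_n+C\big(\|(|v_i|-c_n)_+\|_{L^2(Q_{1/2})}+\sup|b|\big)\le c_n+C\sqrt{\ve_1}.
\]
This is less than $1/\sqrt n$ if $\ve_1$ is small, which proves the claim.

\emph{Step 2.} Let $\rho\in(0,1/8)$. Each $x\in B_{1/2}\cap H$ is within $\rho$ of the center of a ball of radius $\rho$ contained in $B_1\cap H$. We have $|\B(t,\nabla v)|\le C|\nabla v|^{q_1-1}$. By the equation, a smooth weighted mean of $v$ over that ball varies in time by at most $C\rho^{-n-1}\ve_0^{q_1-1}$. As $v$ is Lipschitz in $x$, we get
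\[
|v(x,t)-v(x,t')|\le C\rho+C\rho^{-n-1}\ve_0^{q_1-1}.
\]
At some time $t'$ we have $\int_{B_1}|\nabla v(\cdot,t')|\le\ve_0$. At that time the oscillation of $v$ over $B_{1/2}$ is at most $C\rho+C\rho^{-n}\ve_0$. Optimizing in $\rho$, we obtain $\osc_{Q_{1/2}}v\le\omega$, where $\omega=\omega(\ve_0)\ge\ve_0$ tends to zero with $\ve_0$.

\emph{Step 3.} Let $d=\dist(0,\partial H)$. If $d\ge a$, apply Step 1 to $v(ax,a^2t)/a$, with $\ve_0$ small.

If $d<a$, then $|v|\le\omega$ in $Q_{1/2}$. For $(x_*,t_*)\in Q_d$, the region used for the barrier lies in $Q_{1/2}$. Fix $\theta=\ve_1/(4\alpha)$, and then take $\ve_0\le\ve_1$ so small that \eqref{barcond} holds. By \eqref{barrier}, $|v|\le\ve_1d/2$ in $Q_d$. Now apply Step 1 to $v(dx,d^2t)/d$.
\end{proof}

\subsection{Proof of Proposition \ref{lip}}

We use a doubling argument of the kind found in \cite{PQS}. Let $z_0$ be an interior point with $M:=|\nabla v(z_0)|\ge1$. Put $r=\Theta M^{-2/(n+2)}$, where $\Theta$ will be large. Rescale as in Section \ref{ss:cyl}, with $\la=M$, $c_0=0$ and $\vp_0$ in place of $\vp$. We obtain a reference pair with the same constant $L_0$, and
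\[
|\nabla\tilde v(0,0)|=1,\qquad|\tilde b|\le Nr,\qquad\iint_{Q_1}\tilde\vp_0(|\nabla\tilde v|)\le N\Theta^{-n-2}.
\]
This holds provided that the preimage $C(z_0)$ of $Q_1$ lies in $Q_{R+1}$. The cylinder $C(z_0)$ has radius $\Theta M^{-2/(n+2)}$ and duration at most $\Theta^2M^{\frac{2n}{n+2}-q_1}$. Both exponents of $M$ are negative.

Fix $\Theta$ so large, in terms of $N$, that the last bound implies $\iint_{Q_1}|\nabla\tilde v|\le\ve_0$. Suppose that $M\ge M_0$, where $M_0$ is so large that $Nr\le\ve_0$. Then Lemma \ref{drop} shows that $C(z_0)$ contains an interior point $z_1$ with $|\nabla v(z_1)|>2M$.

Now suppose that $z_0\in Q_R$ and $|\nabla v(z_0)|\ge M_0$. Repeating the step gives points $z_{j+1}\in C(z_j)$ with $|\nabla v(z_j)|\ge2^jM_0$. The radii and durations of the cylinders $C(z_j)$ are dominated by geometric series. If $M_0$ is large in terms of $\Theta$, all these cylinders lie in $Q_{R+1/2}$, so the construction never stops. This contradicts the boundedness of $\nabla v$ in $Q_{R+1/2}$. Hence $|\nabla v|<M_0$ in $Q_R\cap\{x\in H\}$. \qed

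\begin{thebibliography}{99}
\bibitem{AM} E. Acerbi, G. Mingione, Gradient estimates for a class of parabolic systems, Duke Math. J. 136 (2007), 285--320.
\bibitem{ABP} K. Adimurthi, S.-S. Byun, J.-T. Park, End point gradient estimates for quasilinear parabolic equations with variable exponent growth on nonsmooth domains, arXiv preprint, June 2018.
\bibitem{AZ} S. Antontsev, V. Zhikov, Higher integrability for parabolic equations of $p(x,t)$-Laplacian type, Adv. Differential Equations 10 (2005), 1053--1080.
\bibitem{ArS} R. Arora, S. Shmarev, Global Calder\'on--Zygmund estimates for irregular double-phase evolution problem with non-divergence data, arXiv:2607.04492.
\bibitem{BB} P. Baroni, V. B\"ogelein, Calder\'on--Zygmund estimates for parabolic $p(x,t)$-Laplacian systems, Rev. Mat. Iberoam. 30 (2014), 1355--1386.
\bibitem{BD} V. B\"ogelein, F. Duzaar, Higher integrability for parabolic systems with non-standard growth and degenerate diffusions, Publ. Mat. 55 (2011), 201--250.
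\bibitem{BDM} V. B\"ogelein, F. Duzaar, P. Marcellini, Parabolic equations with $p,q$-growth, J. Math. Pures Appl. 100 (2013), 535--563.
\bibitem{BGS} M. Bul\'{\i}\v cek, P. Gwiazda, J. Skrzeczkowski, Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function, J. Differential Equations 290 (2021), 17--56.
\bibitem{BO} S.-S. Byun, J. Ok, Nonlinear parabolic equations with variable exponent growth in nonsmooth domains, SIAM J. Math. Anal. 48 (2016), 3148--3190.
\bibitem{BOR} S.-S. Byun, J. Ok, S. Ryu, Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains, J. Differential Equations 254 (2013), 4290--4326.
\bibitem{DiB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.
\bibitem{Die} L. Diening, Maximal function on generalized Lebesgue spaces $L^{p(\cdot)}$, Math. Inequal. Appl. 7 (2004), 245--253.
\bibitem{HH} P. Harjulehto, P. H\"ast\"o, Orlicz Spaces and Generalized Orlicz Spaces, Lecture Notes in Math. 2236, Springer, 2019.
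\bibitem{HO} P. H\"ast\"o, J. Ok, Higher integrability for parabolic PDEs with generalized Orlicz growth, preprint, 2025.
\bibitem{Kim} W. Kim, Calder\'on--Zygmund type estimate for the parabolic double-phase system, Ann. Sc. Norm. Super. Pisa Cl. Sci., to appear.
\bibitem{KKM} W. Kim, J. Kinnunen, K. Moring, Gradient higher integrability for degenerate parabolic double-phase systems, Arch. Ration. Mech. Anal. 247 (2023), Paper No. 79.
\bibitem{KS} W. Kim, L. S\"arki\"o, Gradient higher integrability for singular parabolic double-phase systems, NoDEA Nonlinear Differential Equations Appl. 31 (2024).
\bibitem{KL} J. Kinnunen, J. L. Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, Duke Math. J. 102 (2000), 253--271.
\bibitem{Kr} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007), 453--475.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.
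\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\end{thebibliography}

\end{document}
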